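\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title{A short proof of the extremality of Otsuki tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{abstract}
Penskoi proved that the metric on the Otsuki torus $O_{p/q}\subset\mathbb{S}^3$
is extremal for the normalized Laplace eigenvalue with number $2p-1.$
We give a short elementary proof. One integration by parts reduces the count
of eigenvalues below $2$ to the form $\int(u'^2-u^2)$ on a circle of length
$2\pi p,$ and extremality then follows from the Temple--Kato inequality.
Neither the oscillation theory of periodic Sturm--Liouville problems
nor the El~Soufi--Ilias theorem is needed.
\end{abstract}
\maketitle

\section*{Introduction}

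Consider a closed surface $M$ with a Riemannian metric $g.$ We write
$\Delta=-\operatorname{div}\nabla$ for its Laplace--Beltrami operator and
$$
0=\lambda_0(M,g)<\lambda_1(M,g)\leqslant\lambda_2(M,g)\leqslant\dots
$$
for the eigenvalues, repeated according to multiplicity. The products
$$
\Lambda_j(M,g)=\lambda_j(M,g)\Area(M,g)
$$
do not change when $g$ is rescaled. They have one-sided derivatives along
analytic families of metrics, see~\cite{Berger}
and~\cite[Theorem~2.1]{ElSoufi-Ilias}. This gives meaning to the following
notion, which goes back to Nadirashvili~\cite{Nadirashvili}.

\begin{Definition}\label{extremal}
A metric $g$ is extremal for $\Lambda_j$ if every analytic family of
metrics $g_t$ with $g_0=g$ satisfies
$$
\frac{d}{dt}\Lambda_j(M,g_t)\Big|_{t=0+}\leqslant0\leqslant
\frac{d}{dt}\Lambda_j(M,g_t)\Big|_{t=0-}.
$$
\end{Definition}

El~Soufi and Ilias showed in the paper~\cite{ElSoufi-Ilias} that a minimal
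immersion of $M$ into a unit sphere induces a metric extremal for
$\Lambda_{N(2)},$ where $N(2)$ is the number of eigenvalues less than $2,$
including $\lambda_0.$ Penskoi found this number in the paper~\cite{Penskoi}
for the Otsuki tori $O_{p/q}.$ These are minimal tori of revolution in
$\mathbb{S}^3,$ labelled by coprime positive integers $p,q$ with
$\frac12<\frac pq<\frac{\sqrt2}{2}.$ His result is as follows.

\begin{Theorem}[Penskoi]
For every Otsuki torus $O_{p/q},$ the metric induced from $\mathbb{S}^3$
is extremal for $\Lambda_{2p-1}(\mathbb{T}^2,g).$
\end{Theorem}

The original proof separates variables and obtains an infinite family of
periodic Sturm--Liouville problems. It locates the eigenvalue $2$ in two of
them by the oscillation theorem, excludes the others by monotonicity in the
parameter, and concludes by the El~Soufi--Ilias theorem, whose proof rests on
Rellich--Kato perturbation theory. Perdomo~\cite[Theorem~3.5]{Perdomo} made
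the count for rotational minimal hypersurfaces of any dimension, using Haupt's
oscillation theorem for Hill's equation. Related counts were made by
Karpukhin~\cite{Karpukhin} for the bipolar surfaces of Otsuki tori, by
Morozov~\cite{Morozov} for a family of harmonic tori containing them, and in
the preprint~\cite{helicoidal} for helicoidal minimal surfaces.

The purpose of this paper is to prove the Theorem by simpler means.
The proof has two steps.
\begin{enumerate}
\item Each of the two complex coordinates on $O_{p/q}$ is a nowhere vanishing
eigenfunction. We factor its modulus out of a test function and use its
argument as a coordinate. Then $N(2)$ turns out to be the number of integers
$k$ with $|k|<p.$ Only Fourier series on a circle are used.
\item The operator $(\Delta-\lambda_{j-1})(\Delta-\lambda_j)$ is nonnegative
for every metric. Testing it on the immersion gives
$\Lambda_j(M,g_t)\leqslant\Lambda_j(M,g)+O(t^2)$ for $j=2p-1.$
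No eigenvalue or eigenfunction is differentiated in $t.$
\end{enumerate}
Besides the construction of the tori, we quote only the classical fact that
the coordinates of a minimal surface in a sphere are eigenfunctions.

The individual devices are not new. The idea of using the coordinate functions
to treat the rotation invariant and non-invariant functions separately is
taken from~\cite{Penskoi}. Factoring out a positive function is Jacobi's
ground state substitution. The passage to amplitude and phase is known for
ordinary differential equations as the Bohl transformation,
see~\cite{Bohl} and~\cite[\S5]{Boruvka}. The inequality in the second step is
due to Temple~\cite{Temple}, with the proof of Kato~\cite{Kato}, and maps to
spheres have served as test functions since the work of Hersch~\cite{Hersch}
and Li and Yau~\cite{Li-Yau}. Our contribution is their combination into a
direct proof of the Theorem.

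Section~\ref{otsuki} recalls the Otsuki tori and computes their metric.
Section~\ref{minimal} contains the extremality estimate.
In Section~\ref{proof-section} we count the eigenvalues and finish the proof.

\section{Otsuki tori}\label{otsuki}

We first recall the construction of Otsuki~\cite{Otsuki} in the form given by
Hsiang and Lawson~\cite{Hsiang-Lawson}, with the labelling used
in~\cite{Penskoi}. Write a point of $\mathbb{S}^3\subset\mathbb{C}^2$ as
$$
(re^{i\alpha},\rho e^{i\theta}),\qquad
r=\sin\varphi,\quad\rho=\cos\varphi,\quad0\leqslant\varphi\leqslant\tfrac\pi2.
$$
The round metric is $r^2d\alpha^2+ds^2,$ where
$ds^2=d\varphi^2+\rho^2d\theta^2$ is the metric on the hemisphere of orbits of
the rotations in $\alpha.$ A curve $\gamma$ in the open hemisphere $r>0$
sweeps out a minimal surface exactly when it is a geodesic of the metric
$r^2ds^2.$

Apart from the meridians and the parallel $\varphi=\frac\pi4,$ every such
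geodesic oscillates periodically between two parallels $\varphi=a$ and
$\varphi=\frac\pi2-a,$ where $0<a<\frac\pi4.$ Let $\Omega(a)$ be the angle
through which $\theta$ turns between a minimum of $\varphi$ and the next
maximum. The geodesic is closed when $\Omega(a)/\pi$ is rational. The function
$\Omega$ takes each value in $(\frac\pi2,\frac{\sqrt2}{2}\pi)$ once; this fact
serves only to list the tori.

\begin{Definition}
Let $p,q$ be coprime positive integers with
$\frac12<\frac pq<\frac{\sqrt2}{2}.$ The Otsuki torus $O_{p/q}$ is the immersed
minimal torus swept out by the closed geodesic $\gamma$ with
$\Omega(a)=\frac pq\pi,$ traversed once.
\end{Definition}

\begin{Proposition}\label{coordinates}
The torus $O_{p/q}$ has a parameterization
$$
X=\bigl(r(\theta)e^{i\alpha},\rho(\theta)e^{i\theta}\bigr),\qquad
\alpha\in\mathbb{R}/2\pi\mathbb{Z},\quad\theta\in\mathbb{R}/2\pi p\mathbb{Z},
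$$
with $r,\rho>0.$ There is a constant $c>0$ such that, in the induced metric,
\begin{equation}\label{metric}
|\nabla f|^2=\frac{f_\alpha^2}{r^2}+\frac{c^2f_\theta^2}{r^2\rho^4},\qquad
dA=\frac{r^2\rho^2}{c}\,d\alpha\,d\theta.
\end{equation}
\end{Proposition}

\noindent{\bf Proof.} We have $r,\rho\geqslant\sin a>0$ on $\gamma.$
The metric $r^2ds^2$ does not depend on $\theta$ and its length element is
$r\,ds,$ so Clairaut's integral reads $r\rho^2\,d\theta/ds=c.$
Since $\theta$ is not constant on $\gamma,$ we have $c\ne0,$ and we orient
$\gamma$ so that $c>0.$ Thus $\theta$ is a parameter on $\gamma$ and the
induced metric is
$$
r^2d\alpha^2+ds^2=r^2d\alpha^2+c^{-2}r^2\rho^4d\theta^2.
$$
This gives~\eqref{metric}. The least period of $\varphi(\theta)$ is
$2\Omega(a)=2\pi p/q.$ Hence $\gamma$ first closes up when $\theta$ has
increased by the least common multiple of $2\pi$ and $2\pi p/q,$ which is
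$2\pi p.$ $\Box$

\section{Minimal surfaces in a sphere and the Temple--Kato inequality}\label{minimal}

Let $X:M\longrightarrow\mathbb{S}^n\subset\mathbb{R}^{n+1}$ be a minimal
immersion of a closed surface into the unit sphere, and let $g$ be the induced
metric. By a classical theorem, see Takahashi~\cite{Takahashi},
\begin{equation}\label{takahashi}
\Delta X=2X.
\end{equation}
The next statement is a form of the El~Soufi--Ilias theorem with a quadratic
remainder. We prove it directly.

\begin{Proposition}\label{temple}
Suppose that $\lambda_{j-1}(M,g)<\lambda_j(M,g)=2.$ Then every smooth family of
metrics $g_t$ with $g_0=g$ satisfies
\begin{equation}\label{quadratic}
\Lambda_j(M,g_t)\leqslant\Lambda_j(M,g)+O(t^2),\qquad t\to0.
\end{equation}
In particular, $g$ is extremal for $\Lambda_j.$
\end{Proposition}

\noindent{\bf Proof.} Let $\Delta_t$ and $\langle\cdot,\cdot\rangle_t$ be the
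Laplace--Beltrami operator and the $L^2$ product of $g_t,$ taken on
$\mathbb{R}^{n+1}$-valued functions. The map $X$ is kept fixed. Put
$$
A_t=\|X\|_t^2=\Area(M,g_t),\qquad
E_t=\langle\Delta_tX,X\rangle_t=\int_M\tr_{g_t}g\;dA_t.
$$
If $\kappa_1^2,\kappa_2^2$ are the pointwise eigenvalues of $g_t$ relative to
$g,$ then $\kappa_i=1+O(t)$ uniformly, and
$$
E_t=\int_M(\kappa_1^{-2}+\kappa_2^{-2})\kappa_1\kappa_2\,dA
=\int_M\Bigl(2+\frac{(\kappa_1-\kappa_2)^2}{\kappa_1\kappa_2}\Bigr)dA
=\Lambda_j(M,g)+O(t^2).
$$
Set $\mu=E_t/A_t=2+O(t)$ and $Y=\Delta_tX-\mu X.$ Then
$\langle X,Y\rangle_t=0,$ and $\|Y\|_t=O(t)$ by~\eqref{takahashi}.

No eigenvalue of $\Delta_t$ lies strictly between
$\lambda_-=\lambda_{j-1}(M,g_t)$ and $\lambda_+=\lambda_j(M,g_t).$
Expanding $X$ in eigenfunctions of $\Delta_t,$ we therefore get
$$
0\leqslant\langle\Delta_tX-\lambda_-X,\,\Delta_tX-\lambda_+X\rangle_t
=\|Y\|_t^2+(\mu-\lambda_-)\bigl(E_t-\Lambda_j(M,g_t)\bigr).
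$$
Eigenvalues are continuous in $t$ by the min-max principle, so
$\mu-\lambda_-$ tends to $2-\lambda_{j-1}(M,g)>0.$ It follows that
$\Lambda_j(M,g_t)\leqslant E_t+O(t^2),$ which is~\eqref{quadratic}.
Dividing $\Lambda_j(M,g_t)-\Lambda_j(M,g)$ by $t$ and letting $t\to0\pm,$
we obtain the two inequalities of Definition~\ref{extremal}. $\Box$

\section{Proof of the Theorem and some consequences}\label{proof-section}

\subsection{An identity for the quadratic form of $\Delta-2$}

For smooth real functions on $(M,g)$ put
$$
Q(f)=\int_M(|\nabla f|^2-2f^2)\,dA.
$$
Expansion in eigenfunctions shows that $N(2)$ is the largest dimension of a
subspace on which $Q$ is negative definite.

\begin{Proposition}\label{polar}
Let $w=Re^{i\psi},$ $R>0,$ be a complex function on $M$ with $\Delta w=2w.$
Then for every smooth real function $u,$
$$
Q(Ru)=\int_MR^2\bigl(|\nabla u|^2-u^2|\nabla\psi|^2\bigr)\,dA.
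$$
\end{Proposition}

\noindent{\bf Proof.} Although $\psi$ is defined only modulo $2\pi,$ its
gradient is well defined. The real part of the equation
$e^{-i\psi}\Delta w=2R$ is $\Delta R=(2-|\nabla\psi|^2)R.$ Now integrate the
identity
$$
|\nabla(Ru)|^2=R^2|\nabla u|^2+\langle\nabla R,\nabla(Ru^2)\rangle.
$$
The last term contributes
$\int_MRu^2\Delta R\,dA=\int_MR^2u^2(2-|\nabla\psi|^2)\,dA.$ $\Box$

\subsection{Proof of the Theorem}

We use the coordinates of Proposition~\ref{coordinates}. Splitting a smooth
function on $O_{p/q}$ into its mean over $\alpha$ and the remainder, we write
it uniquely as
$$
f=\rho\,u(\theta)+r\,v(\alpha,\theta),\qquad\int_0^{2\pi}v\,d\alpha=0.
$$
The coefficients in~\eqref{metric} do not depend on $\alpha,$ so the cross
terms vanish after integration in $\alpha,$ and $Q(f)=Q(\rho u)+Q(rv).$

By~\eqref{takahashi}, Proposition~\ref{polar} applies to both components of
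$X.$ For $w=re^{i\alpha}$ it gives, in view of~\eqref{metric},
\begin{equation}\label{v-part}
Q(rv)=\int\bigl(v_\alpha^2-v^2+c^2\rho^{-4}v_\theta^2\bigr)\,dA\geqslant0,
\end{equation}
because $\int_0^{2\pi}v_\alpha^2\,d\alpha\geqslant\int_0^{2\pi}v^2\,d\alpha$
for each $\theta$ by Wirtinger's inequality. For $w=\rho e^{i\theta}$ all
variable coefficients cancel, since
$\rho^2|\nabla\theta|^2dA=c\,d\alpha\,d\theta.$ Writing
$u=\sum_{k\in\mathbb{Z}}u_ke^{ik\theta/p}$ with $u_{-k}=\bar u_k,$ we find
\begin{equation}\label{u-part}
Q(\rho u)=2\pi c\int_0^{2\pi p}(u'^2-u^2)\,d\theta
=\frac{4\pi^2c}{p}\sum_{k\in\mathbb{Z}}(k^2-p^2)|u_k|^2.
\end{equation}

Thus $Q$ is negative definite on the subspace where $v=0$ and $u_k=0$ for all
$|k|\geqslant p,$ which has real dimension $2p-1.$ It is nonnegative on the
complementary subspace where $u_k=0$ for all $|k|<p.$ Hence $N(2)=2p-1.$
As $2$ is an eigenvalue by~\eqref{takahashi}, this means that
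$$
\lambda_{2p-2}(O_{p/q})<\lambda_{2p-1}(O_{p/q})=2.
$$
Proposition~\ref{temple} with $j=2p-1$ completes the proof. $\Box$

\subsection{Consequences and remarks}

The same formulae give the multiplicity of the extremal eigenvalue, which can
also be read from the analysis in~\cite{Penskoi}.

\begin{Proposition}
The eigenvalue $2$ of $O_{p/q}$ has multiplicity four. Its eigenspace is
spanned by the coordinate functions.
\end{Proposition}

\noindent{\bf Proof.} An eigenfunction $f=\rho u+rv$ with eigenvalue $2$ lies
in the kernel of the bilinear form associated with $Q.$ By~\eqref{u-part},
$u_k=0$ unless $|k|=p,$ so $u$ is a linear combination of $\cos\theta$ and
$\sin\theta.$ Then $Q(rv)=Q(f)-Q(\rho u)=0.$ Equality in~\eqref{v-part} forces
$v_\theta=0$ and equality in Wirtinger's inequality, so $v$ is a linear
combination of $\cos\alpha$ and $\sin\alpha.$ The four resulting functions are
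the coordinates of $X,$ and they are linearly independent. $\Box$

Taking $p\geqslant2$ and $q=2p-1,$ we recover Penskoi's corollary that the
torus carries an extremal metric for $\Lambda_j$ for each odd $j\geqslant3.$

Finally, the proof explains why $q$ is absent from the answer. The shape of
$\gamma$ enters~\eqref{u-part} only through the positive factor $c,$ so only
the number $p$ of turns of $\gamma$ around the pole matters.

\begin{thebibliography}{99}

\bibitem{Berger} M.~Berger, \emph{Sur les premi\`eres valeurs propres des
vari\'et\'es riemanniennes}, Compositio Math. \textbf{26} (1973), 129--149.

\bibitem{Bohl} P.~Bohl, \emph{\"Uber eine Differentialgleichung der
St\"orungstheorie}, J. Reine Angew. Math. \textbf{131} (1906), 268--321.

\bibitem{Boruvka} O.~Bor\r{u}vka, \emph{Linear differential transformations of
the second order}, English Universities Press, London, 1971.

\bibitem{ElSoufi-Ilias} A.~El~Soufi, S.~Ilias, \emph{Laplacian eigenvalue
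functionals and metric deformations on compact manifolds}, J. Geom. Phys.
\textbf{58} (2008), 89--104; arXiv:math/0701777.

\bibitem{Hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B
\textbf{270} (1970), A1645--A1648.

\bibitem{Hsiang-Lawson} W.-Y.~Hsiang, H.~B.~Lawson, \emph{Minimal submanifolds
of low cohomogeneity}, J. Differential Geom. \textbf{5} (1971), 1--38.

\bibitem{Karpukhin} M.~A.~Karpukhin, \emph{Spectral properties of bipolar
surfaces to Otsuki tori}, J. Spectr. Theory \textbf{4} (2014), 87--111.

\bibitem{Kato} T.~Kato, \emph{On the upper and lower bounds of eigenvalues},
J. Phys. Soc. Japan \textbf{4} (1949), 334--339.

\bibitem{Li-Yau} P.~Li, S.-T.~Yau, \emph{A new conformal invariant and its
applications to the Willmore conjecture and the first eigenvalue of compact
surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

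\bibitem{Morozov} E.~Morozov, \emph{Rotationally symmetric critical metrics for
Laplace eigenvalues on tori in a conformal class}, arXiv:2601.19196.

\bibitem{Nadirashvili} N.~Nadirashvili, \emph{Berger's isoperimetric problem and
minimal immersions of surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

\bibitem{Otsuki} T.~Otsuki, \emph{Minimal hypersurfaces in a Riemannian manifold
of constant curvature}, Amer. J. Math. \textbf{92} (1970), 145--173.

\bibitem{Penskoi} A.~V.~Penskoi, \emph{Extremal spectral properties of Otsuki
tori}, Math. Nachr. \textbf{286} (2013), 379--391; arXiv:1108.5160.

\bibitem{Perdomo} O.~M.~Perdomo, \emph{Spectrum of the Laplacian and the Jacobi
operator on rotational cmc hypersurfaces of spheres}, arXiv:1902.07348.

\bibitem{Takahashi} T.~Takahashi, \emph{Minimal immersions of Riemannian
manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

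\bibitem{Temple} G.~Temple, \emph{The theory of Rayleigh's principle as applied
to continuous systems}, Proc. Roy. Soc. London Ser.~A \textbf{119} (1928),
276--293.

\bibitem{helicoidal} \emph{Laplace spectral indices of compact helicoidal
minimal surfaces in $\mathbb{S}^3$}, preprint, arXiv:2612.14670.

\end{thebibliography}
\end{document}
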